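\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Existence of substitution rules]{Space-filling curves of self-similar sets: existence and non-existence of substitution rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The classical space-filling curves are generated by finite substitution rules. Dai, Rao and Zhang constructed such a rule for every connected self-similar set which satisfies the open set condition and has a skeleton. We study which of the remaining sets have one.

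First, we prove the converse of their theorem. Unless the set is ruled, a substitution rule forces a skeleton, whatever its number of states and whatever similitudes it uses. This settles the existence problem for all sets of dimension less than two, and for all sets with empty interior and irreducible linear parts. Secondly, we show that every planar self-similar tile with connected interior has a substitution rule, with or without a skeleton. Finally, we construct a connected planar reptile which no substitution rule can trace, even if overlaps are allowed.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

The curves of Peano, Hilbert, Sierpi\'nski and P\'olya, the dragon curves and the Gosper curve have a common feature. Each is described by finitely many rules, which replace a curve by a chain of smaller curves. Dai, Rao and Zhang \cite{DRZ} took up the problem of finding such rules for a given connected self-similar set, and solved it for sets with a skeleton. In this paper we ask when rules exist at all.

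\subsection{Substitution rules}
Let $\cS=\{S_1,\dots,S_N\}$ be an iterated function system (IFS) of contracting similitudes of $\R^d$ which satisfies the open set condition (OSC). We always assume that its invariant set $K$ is connected and is not a point, and we put $s=\dim_H K$. Passing to the affine hull, we also assume that $K$ lies in no hyperplane. If $K$ has interior points, it is a \emph{self-similar tile}; if moreover all the $S_i$ have the same ratio, it is a \emph{reptile}.

Following \cite{RZ1}, an \emph{optimal parametrization} of $K$ is a $1/s$-H\"older map of $[0,1]$ onto $K$ which is a bijection between sets of full measure and carries Lebesgue measure to the normalized Hausdorff measure $\cH^s|_K$.

\begin{defi}
A \emph{substitution rule} is a finite family of non-constant curves $\varphi_1,\dots,\varphi_m:[0,1]\to\R^d$ such that
\begin{equation}\label{eq:rule}
\varphi_j=g_{j,1}\circ\varphi_{k(j,1)}+\cdots+g_{j,\ell_j}\circ\varphi_{k(j,\ell_j)},\qquad 1\le j\le m.
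\end{equation}
Here the $g_{j,i}$ are contracting similitudes, and `$+$' means concatenation, with an increasing affine change of parameter in each term. We call $\varphi_1$ a \emph{substitutive curve}, and we discard the states that cannot be reached from the state $1$. We say that $K$ \emph{has a substitution rule} if some optimal parametrization of $K$ is substitutive.
\end{defi}

The sets $E_j=\varphi_j([0,1])$ are the invariant sets of a \emph{linear GIFS} in the sense of Rao and Zhang \cite{RZ1}, or equivalently of a \emph{multizipper} in the sense of Tetenov \cite{Tet}. The definition covers self-similar zippers, the edge-to-trail substitutions of \cite{DRZ}, and the self-similar curves given by $L$-systems and by Dekking's recurrent sets \cite{Dek}. We stress that the maps $g_{j,i}$ need not be related to $\cS$ in any way.

\subsection{Earlier work}
Hata \cite{Hata} showed that $K$ is a continuous image of $[0,1]$, and Remes \cite{Remes} showed that it is a $1/s$-H\"older image; see also Badger and Vellis \cite{BV}. These theorems do not produce a finite rule.

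A finite set $A\subset K$ is a \emph{skeleton} if $A\subset\bigcup_iS_i(A)$, and if the graph on $\{1,\dots,N\}$ which joins $i$ to $j$ when $S_i(A)\cap S_j(A)\neq\emptyset$ is connected. The main theorem of \cite{DRZ} produces a substitution rule from a skeleton. Rao and Zhang \cite{RZ3} proved that sets of finite type have skeletons, and that a reptile of Kenyon \cite{Ken1} has none. Tetenov and Purevdorj \cite{TP} found a self-similar continuum which is not the attractor of a zipper. However, their set has a skeleton, and hence a substitution rule (see \cite{RZ3}). To our knowledge, no obstruction to general substitution rules was known, and no general construction was known in the absence of a skeleton.

\subsection{Necessity of the skeleton}
We call $K$ \emph{ruled} if there are a vector $v\ne0$ and a non-empty relatively open subset of $K$ such that the segment $[x,x+v]$ lies in $K$ for every $x$ in this subset. Tiles are ruled. The Sierpi\'nski carpet is not, although it contains many segments.

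\begin{theorem}\label{thm:A}
If $K$ is not ruled, then the following are equivalent.
\begin{enumerate}
\item[(i)] $\cS$ has a skeleton.
\item[(ii)] $K$ has a substitution rule.
\item[(iii)] $K=E_1$ for a rule \eqref{eq:rule} in which every $E_j$ contains a similar copy of $K$.
\end{enumerate}
The set $K$ is not ruled if $s<2\le d$. Nor is it ruled if $s<d$ and the linear parts of the $S_i$ have no common invariant subspace other than $\{0\}$ and $\R^d$.
\end{theorem}

Condition (iii) involves no separation hypothesis. It holds, for instance, for every strongly connected rule with $E_1=K$. Thus, for sets which are not ruled, the method of \cite{DRZ} is complete: it succeeds whenever any rule exists. It also follows that for these sets the existence of a skeleton does not depend on the choice of the IFS satisfying the OSC.

\begin{example}\label{ex:carpet}
\textbf{The shifted carpet.} For $0\le\eps<1$, let $K_\eps\subset\mathbb C$ be generated by the eight maps $(z+p)/3$, where
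$$p\in\{0,\ 1,\ 2,\ \mathbf i,\ 2+\mathbf i,\ \eps+2\mathbf i,\ \eps+1+2\mathbf i,\ \eps+2+2\mathbf i\}.$$
These are the maps of the Sierpi\'nski carpet, with the top row moved by $\eps$. Adding $p=1+\mathbf i$ gives Kenyon's reptile $T_\eps$, so the OSC holds. The bottom of $K_\eps$ is $[0,1]$ and its top is $[0,1]+\eps/2+\mathbf i$. The eight pieces are linked through the copies of these segments, so $K_\eps$ is connected.

A point of the bottom has an eventually periodic coding exactly when its abscissa is rational. For the top, the abscissa must lie in $\mathbb Q+\eps/2$. By Lemma \ref{lem:crit}, a skeleton exists exactly when $\eps$ is rational (compare \cite{RZ3}). Hence \emph{$K_\eps$ has a substitution rule if and only if $\eps$ is rational.}
\end{example}

\subsection{Self-similar tiles in the plane}
A segment has both a skeleton and a rule. So the only planar sets left undecided by Theorem \ref{thm:A} are the tiles, that is, the sets whose curves are space-filling in the literal sense. For them the answer is different.

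\begin{theorem}\label{thm:B}
Every self-similar tile in $\R^2$ with connected interior has a substitution rule.
\end{theorem}

No condition is placed on the ratios or the rotations, and finite type is not assumed. For example, every horizontal slice of $T_\eps$ is an interval containing $[\eps/2,1]$, so $T_\eps$ has connected interior. Therefore it has a rule for every $\eps$, although it has no skeleton when $\eps$ is irrational. In particular, Theorem \ref{thm:A} fails for ruled sets.

In Theorem \ref{thm:B} it is not enough that the tile itself be connected.

\begin{theorem}\label{thm:C}
There is a connected reptile in $\R^2$, generated by $100$ maps of the form $(z+p)/10$, which is not the image of any substitutive curve.
\end{theorem}

Since the Heighway dragon has a rule, both behaviours occur among connected planar tiles with disconnected interior. We do not have a criterion for these tiles, nor for ruled sets in $\R^d$ with $d\ge3$.

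\medskip

Section \ref{sec:pre} contains preliminaries. In Section \ref{sec:rigid} we show that a set which is not ruled contains only finitely many large copies of itself. In Section \ref{sec:A} we combine this with a recurrence lemma to prove Theorem \ref{thm:A}. Section \ref{sec:bdry} describes the boundary of a disk-like tile. In Section \ref{sec:B} we cut such a tile into new pieces with polygonal cores, which proves Theorem \ref{thm:B}. Theorem \ref{thm:C} is proved in Section \ref{sec:C}.

\section{\textbf{Preliminaries}}\label{sec:pre}

\subsection{Cylinders}
For a word $I=i_1\dots i_n$ put $S_I=S_{i_1}\circ\dots\circ S_{i_n}$ and $K_I=S_I(K)$, and let $r_I$ be the ratio of $S_I$. Put $\lambda=\min_ir_i$. For $0<t<1$, let $\Sigma_t$ be the set of words $I$ such that $r_I\le t$, while every proper prefix of $I$ has ratio greater than $t$. Then $\lambda t<r_I\le t$ for $I\in\Sigma_t$. An infinite word $\omega$ is a \emph{coding} of $x$ if $x\in K_{\omega|n}$ for all $n$.

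We use the following standard consequences of the OSC \cite{Hut,Sch}. The measure $\mu=\cH^s|_K$ satisfies $\mu(B(x,t))\asymp t^s$ for $x\in K$ and $t<1$, and cylinders of incomparable words meet in null sets. A set of diameter at most $Ct$ meets at most $M=M(C)$ of the cylinders $K_I$, $I\in\Sigma_t$. The open set $U$ in the OSC can be chosen bounded and with $U\cap K\ne\emptyset$. Then $\mu(K\setminus U)=0$, and $S_I(U)$ misses $K_J$ when $I$ and $J$ are incomparable. Hence
\begin{equation}\label{eq:U}
K\cap S_I(U)=S_I(K\cap U).
\end{equation}

Let $\Per$ be the set of points which have an eventually periodic coding.

\begin{lemma}[\cite{RZ3}]\label{lem:crit}
$\cS$ has a skeleton if and only if the graph on $\{1,\dots,N\}$ which joins $i$ to $j$ when $S_i(\Per)\cap S_j(\Per)\ne\emptyset$ is connected.
\end{lemma}

\subsection{Pieces}
Suppose that non-empty compact sets $E_1,\dots,E_m$ satisfy
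\begin{equation}\label{eq:sets}
E_j=g_{j,1}(E_{k(j,1)})\cup\dots\cup g_{j,\ell_j}(E_{k(j,\ell_j)}),\qquad 1\le j\le m,
\end{equation}
with contracting similitudes $g_{j,i}$. Iterating $n$ times, we write $E_j$ as a union of \emph{pieces of generation $n$}. A piece $P=f_P(E_k)$ comes with its \emph{type} $k$ and its map $f_P$, whose ratio we denote by $r_P$. Let $\theta$ be the smallest ratio of the $g_{j,i}$. We say that $P$ has \emph{scale $t$} if $\theta t<r_P\le t$. A piece of ratio greater than $t$ is a union of subpieces of scale $t$.

If \eqref{eq:sets} comes from a rule, the \emph{endpoints} of $P$ are $f_P(\varphi_k(0))$ and $f_P(\varphi_k(1))$. The children of $P$ then form a chain from one endpoint to the other, in which consecutive members share an endpoint.

We call \eqref{eq:sets} \emph{measure-disjoint} if $0<\cH^s(E_j)<\infty$ for all $j$, and the terms of each union meet in $\cH^s$-null sets. This is the case if $\varphi_1$ is an optimal parametrization. The converse is due to Rao and Zhang \cite{RZ1}. We recall the argument, because we need the form of the curve.

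\begin{lemma}\label{lem:RZ}
Suppose that \eqref{eq:sets} is measure-disjoint, and that there are points $a_j,b_j$ with
$$a_j=g_{j,1}(a_{k(j,1)}),\quad g_{j,i}(b_{k(j,i)})=g_{j,i+1}(a_{k(j,i+1)}),\quad g_{j,\ell_j}(b_{k(j,\ell_j)})=b_j$$
for all $j$ and all $i<\ell_j$. Then every $E_j$ has a substitutive optimal parametrization.
\end{lemma}

\begin{proof}
Give each term of \eqref{eq:rule} a time proportional to the measure of the corresponding term of \eqref{eq:sets}. The right side of \eqref{eq:rule} defines a contraction on $m$-tuples of curves from $a_j$ to $b_j$. Let $(\varphi_j)$ be its fixed point. The images satisfy \eqref{eq:sets}, so they are the sets $E_j$.

A piece $P$ of $E_j$ is traced during an interval of length $\cH^s(P)/\cH^s(E_j)\asymp r_P^s$. So an interval of length $t^s$ meets boundedly many of the intervals belonging to a partition into pieces of scale $t$. This gives the H\"older estimate. The points lying in two pieces of the same generation form a null set, and every other point has exactly one preimage. The resulting inverse map carries normalized Hausdorff measure to Lebesgue measure, as one checks on the intervals of the pieces.
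\end{proof}

We shall use the main result of \cite{DRZ} in the following form.

\begin{theorem}[{\cite[Theorems 1.3, 1.4, 8.1 and 8.2]{DRZ}}]\label{thm:DRZ}
If $\cS$ has a skeleton, then there is a system as in Lemma \ref{lem:RZ} such that $K=E_{j_1}\cup\dots\cup E_{j_q}$, where the terms meet in null sets and $b_{j_i}=a_{j_{i+1}}$ for $i<q$.
\end{theorem}

Add a state for $K$, whose equation is the concatenation of the equations of $E_{j_1},\dots,E_{j_q}$. Lemma \ref{lem:RZ} then gives the implication (i)$\Rightarrow$(ii) of Theorem \ref{thm:A}.

\section{\textbf{Rigidity of self-embeddings}}\label{sec:rigid}

The goal of this section is the following proposition.

\begin{pro}\label{pro:finite}
If $K$ is not ruled and $c>0$, then only finitely many similitudes $g$ of ratio at least $c$ satisfy $g(K)\subset K$.
\end{pro}

Under the strong separation condition, which excludes connected sets, finiteness of this kind is due to Elekes, Keleti and M\'ath\'e \cite{EKM}. We combine their use of density points with the principle that similitudes close to the identity produce straight lines. For self-similar arcs, this principle appears in the work of Aseev and Tetenov \cite{AT,Tet}.

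\subsection{Flows}
By a \emph{flow} we mean a non-trivial one-parameter group $\Phi_t=\exp(t\xi)$ of similitudes. Its generator $\xi$ is an affine vector field.

\begin{lemma}\label{lem:flow}
Let $X$ be closed and $W$ open. Suppose that similitudes $h_n\ne\id$ tend to $\id$ and satisfy $h_n(X\cap W)\subset X$. Then there is a flow such that the forward orbit of each point of $X\cap W$ stays in $X$ as long as it stays in $W$. If also $h_n^{-1}(X\cap W)\subset X$, the same holds for backward orbits.
\end{lemma}

\begin{proof}
Write $h_n=\exp(\eps_n\xi_n)$ with $\|\xi_n\|=1$ and $0<\eps_n\to0$. We may assume that $\xi_n\to\xi$. Suppose that $x\in X$ and that $\exp(u\xi)x\in W$ for $0\le u\le t$. For large $n$, the points $h_n^k(x)$ with $0\le k\le t/\eps_n$ are uniformly close to $\exp(k\eps_n\xi)x$. So they lie in $W$, and by induction on $k$ they lie in $X$. In the limit, $\exp(t\xi)x\in X$. The inverses give $-\xi$ in the same way.
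\end{proof}

Let $\cV$ be the set of vectors $v$ such that $(K+tv)\cap U\subset K$ for all $t\ge0$.

\begin{lemma}\label{lem:ruled}
The following are equivalent: $K$ is ruled; $\cV\ne\{0\}$; there are a flow and an open set $W$ meeting $K$ such that $\Phi_t(K\cap W)\subset K$ for all small $t\ge0$.
\end{lemma}

\begin{proof}
The second condition implies the first, and the first implies the third. Assume the third. The set $K\cap W$ contains a cylinder, so it lies in no hyperplane. Hence it contains a point $x$ with $\xi(x)\ne0$. Let $I_n$ be the prefixes of a coding of $x$, and let $O_n$ be the orthogonal part of $S_{I_n}$. The flow
$$\Psi^n_t=S_{I_n}^{-1}\circ\Phi_{r_{I_n}t}\circ S_{I_n}$$
has generator $y\mapsto O_n^{-1}\xi(S_{I_n}y)$. Along a subsequence, these generators converge to a constant $v\neq0$.

Let $y\in K$ and $t\ge0$ with $y+tv\in U$. For large $n$ we have $\Psi_t^n(y)\in U$ and $S_{I_n}(\Psi^n_t(y))\in K$. So $\Psi_t^n(y)\in K$ by \eqref{eq:U}. In the limit, $y+tv\in K$. Thus $v\in\cV$.
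\end{proof}

\begin{lemma}\label{lem:dim}
Let $K$ be ruled. If $d\ge2$, then $s\ge2$. If the linear parts of the $S_i$ have no common invariant subspace other than $\{0\}$ and $\R^d$, then $s=d$.
\end{lemma}

\begin{proof}
The set $K$ contains $K_I+[0,v]$ for some word $I$ and some $v\ne0$. If $d\ge2$, the projection of $K_I$ to $v^\perp$ is a non-degenerate continuum. So $K$ contains at least $ct^{-2}$ points at mutual distances at least $t$, for all small $t$. This gives $s\ge2$.

By \eqref{eq:U}, the inverse of the linear part of $S_i$ maps $\cV$ into itself. Under the second hypothesis, $\cV$ therefore contains a basis of $\R^d$. Starting at a point of $K\cap U$ and moving along these vectors in turn, we find a parallelepiped in $K$.
\end{proof}

\subsection{Blowing up a piece}

\begin{lemma}\label{lem:blow}
Let \eqref{eq:sets} be measure-disjoint, and let $P\subset K$ be a similar copy of some $E_j$. Then there are an open set $W\subset U$ meeting $K$, a type $k$, words $I_n$ and subpieces $f_n(E_k)$ of $P$, such that the maps $h_n=S_{I_n}^{-1}f_n$ converge to a similitude $h$, and
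$$h_n(E_k)\subset K,\qquad K\cap W\subset h(E_k).$$
\end{lemma}

\begin{proof}
Since $\mu(P)>0$, the martingale convergence theorem gives words $I_n$ with $r_{I_n}\to0$ and
\begin{equation}\label{eq:dens}
\mu\big(K\setminus S_{I_n}^{-1}(P)\big)\to0 .
\end{equation}
Take an open ball $B$ of radius $\rho$, centred in $K$, with $2B\subset U$. Cut $P$ into pieces of scale $\rho r_{I_n}/\max_k\diam E_k$, and keep those which meet $S_{I_n}(B)$. They lie in $K\cap S_{I_n}(U)\subset K_{I_n}$. They meet in null sets and each has measure at least $cr_{I_n}^s$, so their number is bounded.

Apply $S_{I_n}^{-1}$ to them. Along a subsequence their number and their types are constant, and their maps converge to similitudes. By \eqref{eq:dens}, the limit sets cover $K\cap B$. As they are closed and finite in number, one of them contains a non-empty relatively open subset of $K\cap B$.
\end{proof}

\noindent\textbf{Proof of Proposition \ref{pro:finite}.}
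By Lemmas \ref{lem:flow} and \ref{lem:ruled}, the following holds for every open set $W$ meeting $K$:
\begin{equation}\label{eq:star}
\text{if }q_n\to\id\text{ and }q_n(K\cap W)\subset K,\text{ then }q_n=\id\text{ for large }n.
\end{equation}

Let $g(K)\subset K$. Apply Lemma \ref{lem:blow} to the equation $K=\bigcup_iS_i(K)$, with $P=g(K)$. Then $h_nh^{-1}(K\cap W)\subset K$, so $h_n=h$ for large $n$ by \eqref{eq:star}. Fix such an $n$ and put $W'=S_{I_n}(W)$. By \eqref{eq:U},
$$K\cap W'=S_{I_n}(K\cap W)\subset f_n(K)\subset g(K).$$
If now $g_i\to g$ and $g_i(K)\subset K$, then $g_ig^{-1}(K\cap W')\subset K$. So $g_i=g$ for large $i$, again by \eqref{eq:star}. Thus the set of similitudes in the proposition is discrete. It is also compact, and hence finite. \hfill$\Box$

\section{\textbf{Proof of Theorem \ref{thm:A}}}\label{sec:A}

Proposition \ref{pro:finite} will tie each piece of a rule to some cylinder of the same size, in one of finitely many relative positions. The difficulty is that nested pieces need not be tied to nested cylinders. Moreover, we have no control of a cylinder which meets a piece only slightly. The next lemma deals with this. Its proof is a rank argument in the spirit of Brown \cite{Brown}.

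\subsection{A recurrence lemma}
We consider forests with levels $0,\dots,H$, in which each vertex of level $n\ge1$ has a parent of level $n-1$. A vertex is its own $0$-th ancestor.

\begin{lemma}\label{lem:forest}
For all positive integers $M$ and $\nu(0),\nu(1),\dots$ there is an $H$ with the following property. Suppose that a forest with levels $0,\dots,H$ has at most $M$ vertices on each level, one of which is marked. Suppose that the vertices are labelled, and that for each $k$ the $k$-th ancestors of the marked vertices carry at most $\nu(k)$ different labels. Then some vertex has the same label as one of its proper ancestors.
\end{lemma}

\begin{proof}
Put $k_0=0$, $k_{i+1}=k_i+M\nu(k_i)$ and $H=k_M$. The \emph{rank} of an interval of levels $[a,b]$ is the number of vertices of level $a$ which have a descendant of level $b$. It lies between $1$ and $M$, and it does not decrease when we pass to a subinterval.

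For some $i<M$ there is an interval $[a,a+k_{i+1}]$ which has the same rank as all its subintervals of length $k_i$. Otherwise we would find nested intervals of lengths $k_M,\dots,k_0$ with $M+1$ different ranks.

Let $\rho$ be this rank, and choose $\rho$ disjoint lines of descent from level $a$ to level $a+k_{i+1}$. Let $a\le n\le a+M\nu(k_i)$. Since $[n,n+k_i]$ has rank $\rho$, the $k_i$-th ancestor of the marked vertex of level $n+k_i$ lies on one of these lines. Some line therefore contains more than $\nu(k_i)$ such ancestors, and two of them have the same label.
\end{proof}

\subsection{Endpoints of pieces}
In this subsection $K$ is not ruled, and we fix a rule as in Theorem \ref{thm:A}(iii). Choose similitudes $e_k$ with $e_k(K)\subset E_k$. All pieces are pieces of $E_1=K$, and all scales are less than $1$. Constants depend only on $\cS$ and on the rule.

\begin{lemma}\label{lem:tie}
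There is a finite set $F$ of similitudes with the following property. For each piece $P$ of scale $t$ there is $I\in\Sigma_t$ with $K_I\cap P\ne\emptyset$ and $S_I^{-1}f_P\in F$.
\end{lemma}

\begin{proof}
Let $k$ be the type of $P$, and put $g=f_Pe_k$. The ratio of $g$ is comparable to $t$. So $g(K)\subset P$ has measure at least $ct^s$, and it meets at most $M$ cylinders $K_I$ with $I\in\Sigma_t$. Since $\mu(K\setminus U)=0$, we can fix $\eta>0$ such that the set
$$K^\eta=\{x\in K;\ \dist(x,\R^d\setminus U)\le\eta\}$$
has measure less than $c/M$. Then $g(y)\in S_I(K\setminus K^\eta)$ for some $y\in K$ and some $I\in\Sigma_t$.

Take $J\in\Sigma_{\eta'}$ with $y\in K_J$, where the constant $\eta'$ is so small that $\diam g(K_J)<\lambda t\eta$. Then $g(K_J)\subset K\cap S_I(U)\subset K_I$. Thus $S_I^{-1}f_Pe_kS_J$ maps $K$ into itself, and its ratio is bounded below. By Proposition \ref{pro:finite} it belongs to a fixed finite set. There are only finitely many choices of $k$ and $J$, so the lemma follows.
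\end{proof}

\begin{lemma}\label{lem:end}
There is a finite set $F'$ of similitudes with the following property. For each piece $P$ of scale $t$ and each endpoint $x$ of $P$, there is $I\in\Sigma_t$ with $x\in S_I(\Per)$ and $S_I^{-1}f_P\in F'$.
\end{lemma}

\begin{proof}
Choose nested pieces $P=P_0\supset P_1\supset\cdots$ with endpoint $x$, such that $P_n$ has scale $t\lambda^n$. Let $I_n\in\Sigma_{t\lambda^n}$ be the word given by Lemma \ref{lem:tie} for $P_n$.

For a given $H$, form the forest whose vertices of level $n$ are the prefixes of $I_n,\dots,I_H$ that belong to $\Sigma_{t\lambda^n}$. The parent of a vertex is its prefix on the previous level; by the choice of $\lambda$, it is a proper prefix. The cylinders of level $n$ meet $P_n$, so their number is bounded.

Mark the words $I_n$, and give each vertex $I$ the label $S_I^{-1}(x)$. The label of $I_n$ is the image of an endpoint of some $\varphi_j$ under a member of $F$. If $I$ is the $k$-th ancestor of $I_n$, then $I_n=IJ$ with $r_J>\lambda^{k+1}$, and the label of $I$ is the image of the label of $I_n$ under $S_J$. So the number of such labels is bounded in terms of $k$. Hence Lemma \ref{lem:forest} applies, with an $H$ that does not depend on $t$, $P$ or $x$.

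We obtain vertices $I'$ and $I'J'$, with $J'$ non-empty, which have the same label $y$. Then $S_{J'}(y)=y$, so $I'J'J'J'\cdots$ is a coding of $x$. Let $I$ be the ancestor of $I'$ on level $0$. Then $x\in S_I(\Per)$. Moreover, $I_n=IJ$ for some $n\le H$ and some word $J$, and
$$S_I^{-1}f_P=S_J\circ(S_{I_n}^{-1}f_{P_n})\circ(f_P^{-1}f_{P_n})^{-1}.$$
Since $n\le H$, each of the three factors belongs to a fixed finite set.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:A}.}
The last two assertions are Lemma \ref{lem:dim}, and (i)$\Rightarrow$(ii) was noted after Theorem \ref{thm:DRZ}.

Assume (ii). Each $E_j$ occurs as a piece of $K$. By Lemma \ref{lem:blow}, it contains a similar copy of a non-empty relatively open subset of $K$, and hence a similar copy of $K$. This is (iii).

Assume (iii), and suppose that there is no skeleton. By Lemma \ref{lem:crit} we can colour the letters red and blue, using both colours, so that
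\begin{equation}\label{eq:colour}
S_i(\Per)\cap S_j(\Per)=\emptyset\quad\text{whenever $i$ is red and $j$ is blue.}
\end{equation}
Give a word the colour of its first letter. By Lemma \ref{lem:end}, every endpoint of a piece has an eventually periodic coding. By \eqref{eq:colour}, all such codings of a point have the same colour, and we give this colour to the point.

Endpoints are dense in $K$, and all codings of points of $K\cap S_i(U)$ begin with $i$. So both colours occur among the endpoints of some generation. The pieces of that generation form a chain, so one of them has a red and a blue endpoint. Such a piece has a child with the same property. Hence for some $t$ there are nested pieces $P_n$ of scale $t\lambda^n$, each with a red and a blue endpoint.

Lemma \ref{lem:end} gives a red word $I_n$ and a blue word $J_n$ in $\Sigma_{t\lambda^n}$, whose cylinders meet $P_n$, such that
$$S_{I_n}^{-1}S_{J_n}\in F'(F')^{-1}.$$
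Form a forest as in the proof of Lemma \ref{lem:end}, now from the pairs $(I_n,J_n)$ and their pairs of prefixes. Label the pair $(I,J)$ by $S_I^{-1}S_J$. Again the levels have bounded size, and for each $k$ the $k$-th ancestors of the marked pairs have boundedly many labels. Lemma \ref{lem:forest} yields a red word $I$, a blue word $J$ and non-empty words $I',J'$ such that
$$h:=S_I^{-1}S_J=S_{II'}^{-1}S_{JJ'}.$$
Thus $S_{I'}h=hS_{J'}$, so $h$ sends the fixed point of $S_{J'}$ to the fixed point of $S_{I'}$. In other words, $II'I'\cdots$ and $JJ'J'\cdots$ are codings of the same point. This contradicts \eqref{eq:colour}. \hfill$\Box$

\section{\textbf{The boundary of a disk-like tile}}\label{sec:bdry}

In this section and the next, $K=T$ is a planar self-similar tile with connected interior. By a theorem of Luo, Rao and Tan \cite{LRT}, $\Gamma=\partial T$ is a Jordan curve. We write $T_I$ for $K_I$, and we fix a word $I_0$ with $T_{I_0}$ in the interior of $T$. The boundary of $T_{I_0}$ is covered by other tiles of the same level, so $\Gamma$ has area zero.

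By a \emph{domain} we mean a closed Jordan domain in the sphere. The closed exterior of $T$ is an example. We use two facts about domains with disjoint interiors.
\begin{enumerate}
\item[(J1)] Three such domains have at most two common points, since the graph $K_{3,3}$ is not planar.
\item[(J2)] Suppose that finitely many such domains cover a neighbourhood of $x$, and that $x$ lies on the boundary of one of them, $\Omega$. Then every sufficiently short open arc $\gamma\subset\partial\Omega$ ending at $x$ lies in one other domain $\Omega'$ and misses the rest. So $\Omega\cup\Omega'$ contains a neighbourhood of $\gamma$, in which $\partial\Omega$ and $\partial\Omega'$ coincide.
\end{enumerate}
To see (J2), note that the other domains cover $\gamma$. By (J1) they meet it in disjoint relatively closed sets, and $\gamma$ is connected.

We call $x\in\Gamma$ \emph{flat} if $\Gamma$ coincides with a straight line near $x$. The theme of this section is that neighbouring tiles can slide only along flat parts of their boundaries. It goes back to Kenyon's work on the rigidity of planar tilings \cite{Ken2}.

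\subsection{Finiteness of junctions}

\begin{lemma}\label{lem:arc}
Let $\gamma\subset\Gamma$ be an open arc. Suppose that similitudes $h_n\ne\id$ tend to $\id$ and satisfy $h_n^{\pm1}(\gamma)\subset\Gamma$. Then at most one point of $\gamma$ is not flat.
\end{lemma}

\begin{proof}
The flow given by Lemma \ref{lem:flow} has at most one fixed point. Near any other point of $\gamma$, the curve $\Gamma$ is an orbit segment. So it is a piece of a line, of a circle or of a logarithmic spiral. It suffices to show that $\Gamma$ contains no smooth arc whose curvature lies between two positive constants.

Suppose that it does, and take a subarc of small length $t$. It meets at most $M$ tiles $T_I$ with $I\in\Sigma_t$. By (J1), applied to two tiles and the exterior of $T$, at most $M^2$ of its points lie in two of them. So a subarc of length at least $t/(M^2+1)$ lies on the boundary of a single $T_I$. Applying $S_I^{-1}$, we find in $\Gamma$ a smooth arc whose diameter is bounded below and whose curvature is comparable to $t$. If $t$ runs through a rapidly decreasing sequence, these arcs do not overlap. But a Jordan curve cannot contain infinitely many non-overlapping arcs with diameters bounded below.
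\end{proof}

Let $Q$ be the set of non-flat points $x\in\Gamma$ such that $S_I(x)\in\Gamma\cap T_J$ for some incomparable words $I$ and $J$.

\begin{lemma}\label{lem:Q}
The set $Q$ is finite.
\end{lemma}

\begin{proof}
Let $x,I,J$ be as in the definition, and put $t=r_{I_0I}$. The point $S_{I_0I}(x)$ has a coding which begins with $I_0I$ and one which begins with $I_0J$. As it lies on $\partial T_{I_0}$, it also has one which does not begin with $I_0$. So it lies in three tiles indexed by $\Sigma_t$. Apply $S_{I_0I}^{-1}$, and put $c=\dist(T_{I_0},\Gamma)$. We obtain a \emph{patch} of boundedly many tiles $T,f_2(T),\dots,f_m(T)$, with ratios in $[\lambda,1]$ and disjoint interiors. They cover $B(x,c)$, each of them meets this ball, and three of them contain $x$.

Suppose that $Q$ contains distinct points $x_n$, with patches given by maps $f_{n,i}$. We may assume that the $x_n$ tend to a point $x$ from one side along $\Gamma$, that $m$ is constant, and that $f_{n,i}\to f_i$. The limit tiles have disjoint interiors and cover $B(x,c)$. By (J2) there is an open arc $\gamma\subset\Gamma\cap B(x,c/2)$, containing $x_n$ for large $n$, which meets only two limit tiles, say $T$ and $f_2(T)$.

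Choose an open arc $\gamma'$, with closure in $\gamma$, which contains two of the $x_n$. For large $n$, a fixed neighbourhood of $\overline{\gamma'}$ meets only the tiles $T$ and $f_{n,2}(T)$ of the $n$-th patch. In a neighbourhood of this kind the curves $\Gamma$, $f_2(\Gamma)$ and $f_{n,2}(\Gamma)$ coincide. So for large $n$ the map $f_{n,2}f_2^{-1}$ and its inverse send $\gamma'$ into $\Gamma$. Since $\gamma'$ contains two non-flat points, Lemma \ref{lem:arc} gives $f_{n,2}=f_2$ for large $n$.

But then $x_n$ is an interior point of $T\cup f_{n,2}(T)$, and it cannot lie in a third tile of its patch. This is a contradiction.
\end{proof}

\subsection{Edges}
A \emph{break point} is a point of $\Gamma$ which lies in two of the tiles $T_1,\dots,T_N$. There are finitely many by (J1). Each arc between consecutive break points lies in a single $T_i$. There are at least two break points, since $\Gamma$ lies in no single $T_i$. Put
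$$Y_0=\{S_i^{-1}(b);\ b\in T_i\text{ is a break point}\}\subset\Gamma.$$
Choose $\delta>0$ smaller than the length of every maximal closed segment of $\Gamma$ which meets $Y_0$. Let $Y$ be the union of $Q$ and of the finitely many maximal closed segments of $\Gamma$ of length at least $\delta$. The non-flat points of $Y_0$ lie in $Q$, so $Y_0\subset Y$. In particular, $Y$ has at least two points.

\begin{lemma}\label{lem:Y}
If $x\in Y\cap T_i$, then $S_i^{-1}(x)\in Y$.
\end{lemma}

\begin{proof}
We may assume that $x$ is not a break point, so that $T$ and $T_i$ coincide near $x$. If $x\in Q$, then $S_i^{-1}(x)\in Q$ by the definition of $Q$. Otherwise $x$ lies on a segment of $\Gamma$ of length at least $\delta$. If this segment contains no break point, then $S_i^{-1}$ maps it to a longer segment of $\Gamma$. If it contains one, then its part from $x$ to the nearest break point lies in $T_i$. So $S_i^{-1}(x)$ lies on a segment of $\Gamma$ which meets $Y_0$.
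\end{proof}

The closures of the components of $\Gamma\setminus Y$ are called \emph{edges}. There are finitely many of them. The break points cut an edge into arcs $S_i(\beta)$, and by Lemma \ref{lem:Y} both ends of each $\beta$ lie in $Y$. This proves the following.

\begin{pro}\label{pro:edges}
$\Gamma$ is a finite concatenation of edges and segments. Each edge is a finite concatenation of segments and of arcs $S_i(e')$, where the $e'$ are edges.
\end{pro}

Iterating, we write an edge $e$ as a concatenation of segments and of arcs $S_I(e')$ with $|I|=n$. We call these arcs the \emph{subedges} of $e$ of generation $n$.

\subsection{Sectors and axes}
A \emph{node} is a point $x\in\Gamma$ which lies in $S_I(Y)$ for some word $I$, possibly empty. Let $\omega$ be any coding of a node $x$, and put $x_n=S_{\omega|n}^{-1}(x)$. Then $x_n\in Y$ for large $n$. If $\omega$ begins with $I$, this follows from Lemma \ref{lem:Y}. If not, let $k$ be the length of the longest common prefix of $\omega$ and $I$. Then $x_k$ is a break point, so $x_{k+1}\in Y_0$, and Lemma \ref{lem:Y} applies again.

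A point has only finitely many codings. So for large $n$ the point $x_n$ has a unique coding, and the germ of $T_{\omega|n}$ at $x$ does not depend on $n$. We call this germ a \emph{sector} at $x$, and we call its two boundary arcs its \emph{sides}. By (J2), the sectors at $x$ can be ordered so that consecutive ones share a side, and the two outer sides are the two arcs of $\Gamma$ at $x$.

By a \emph{contraction at $x$} we mean an orientation-preserving contracting similitude which fixes $x$.

\begin{lemma}\label{lem:axes}
In each sector at each node $x$ one can choose two germs of arcs ending at $x$, called its \emph{axes}, with the following properties.
\begin{enumerate}
\item[(i)] Apart from $x$, the axes are disjoint, locally polygonal and contained in the interior of the sector.
\item[(ii)] Some contraction at $x$ preserves the sector, each side and each axis.
\item[(iii)] If $S_I(x)\in\Gamma$, then $S_I$ maps the sectors and axes at $x$ to sectors and axes at $S_I(x)$.
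\end{enumerate}
\end{lemma}

\begin{proof}
If the sector is a half-plane, take the two rays which trisect it. Otherwise, for large $n$, the point $x_n$ lies in the finite set of non-flat points of $Y$, and it determines $x_{n+1}$. So $(x_n)$ falls into a cycle. For each cycle that occurs, fix a point $z$ of it, and let $h=S_J$ be the map obtained by going once round the cycle. Then $h$ fixes $z$ and preserves the germ of $T$ at $z$.

The increasing union $W=\bigcup_nh^{-n}(\operatorname{int}T)$ is simply connected and $h$-invariant, and it does not contain $z$. Hence $W/\langle h\rangle$ is a surface with fundamental group $\Z$, that is, an open annulus or M\"obius band. Take a simple closed polygonal core curve in it, and a thin polygonal regular neighbourhood of that curve. The boundary of the neighbourhood lifts to an $h$-invariant pair of disjoint locally polygonal arcs, each with one end tending to $z$. Let the axes be the images of their germs under $S_{\omega|n}$, for any large $n$ with $x_n=z$. They do not depend on $n$. Properties (i) and (iii) follow from the construction, and a conjugate of $h^2$ gives (ii).
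\end{proof}

\begin{lemma}\label{lem:comm}
If two contractions $h,h'$ at $x$ preserve a side $\gamma$ of a sector, and the germ $\gamma$ is not straight, then $h^a=(h')^b$ for some $a,b\ge1$.
\end{lemma}

\begin{proof}
There is a unique $h$-invariant set $\hat\gamma$ whose germ at $x$ is $\gamma$. Since $h$ and $h'$ commute, it is also $h'$-invariant. If the conclusion fails, then $h$ and $h'$ generate a subgroup of $\mathbb C^*$ isomorphic to $\Z^2$. Such a subgroup is not discrete. So there are maps $h_n\to\id$, $h_n\ne\id$, which preserve $\hat\gamma$. Apply Lemma \ref{lem:arc} to the boundary of a tile representing the sector. It shows that $\gamma$ is straight near $x$, which is a contradiction.
\end{proof}

\section{\textbf{Proof of Theorem \ref{thm:B}}}\label{sec:B}

We shall cut $T$ in a new way, along locally polygonal arcs only. This removes the contacts between the tiles $T_i$, which are what may prevent a skeleton from existing.

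\subsection{Horns and tame domains}
A \emph{polygon} is a bounded domain with polygonal boundary. A \emph{horn} is a bounded domain $R$ with a base point $b$, such that $R=\Pi\cup h(R)$. Here $h$ is a contracting similitude, and $\Pi$ is a polygon which contains $b$ and $h(b)$ and whose interior misses $h(R)$.

A bounded domain $\Omega$ is \emph{tame} if $\partial\Omega$ is locally polygonal outside a finite set, and if the following holds at each point $x$ of this set. The germ of $\Omega$ is cut by finitely many segments issuing from $x$, possibly none, into germs each of which is preserved by some contraction at $x$.

\begin{lemma}\label{lem:tame}
A tame domain is the union, with disjoint interiors, of a polygon and of finitely many horns whose base points lie in that polygon. The horns can be taken in any given neighbourhood of the exceptional points.
\end{lemma}

\begin{proof}
Cut off each exceptional point $x$ by a small polygonal crosscut which crosses each of the segments at $x$ once. What remains is a polygon. The part cut off at $x$ is divided by the segments into domains $R$. Each $R$ is bounded by two arcs issuing from $x$ and by a subarc $\kappa$ of the crosscut. A high power $h$ of the corresponding contraction maps each of the two arcs into itself, and maps $R$ into $R\setminus\kappa$. The part of $R$ between $\kappa$ and $h(\kappa)$ is a polygon. So $R$ is a horn, with any base point on $\kappa$.
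\end{proof}

\begin{lemma}\label{lem:test}
Let $\Omega\subset T$ be a domain whose boundary is locally polygonal outside finitely many nodes. Suppose that at each of these nodes, each of the two arcs of $\partial\Omega$ is an axis or a straight side of a sector. Then $\Omega$ is tame.
\end{lemma}

\begin{proof}
At such a node, the sides of the sectors cut the germ of $\Omega$ into finitely many germs. By Lemma \ref{lem:axes}(ii), each of them is preserved by a contraction. Erase, one at a time, the cuts which are not straight. By Lemma \ref{lem:comm}, the contractions on the two sides of such a cut have a common power, and this power preserves the merged germ.
\end{proof}

\subsection{Lenses}
Let $v$ be an end of an edge $e$. The germ of $e$ at $v$ is a side of exactly one sector. We assign to $(e,v)$ the axis of this sector which is nearer to that side. For each edge $e$ choose a crosscut $\sigma_e$ of $T$ which joins the ends of $e$, follows the assigned axes near them, and is locally polygonal elsewhere. The assigned axes are disjoint and the required pairing is non-crossing. So we can arrange that the domains $L_e$ bounded by $e\cup\sigma_e$ meet one another only at common ends of edges.

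Write $\partial e$ for the set of the two ends of $e$. There is $c>0$ such that the ends of every edge are more than $2c$ apart, and such that the following hold for all edges $e$, all $v\in\partial e$ and all subedges $S_I(e')$ of $e$.
\begin{enumerate}
\item[(a)] $\dist(y,\sigma_e)\ge c\dist(y,\partial e)$ for all $y\in e$.
\item[(b)] If $v\notin S_I(e')$, then $\dist(v,S_I(e'))\ge cr_I$.
\item[(c)] If $v\in S_I(e')$, then $S_I(\sigma_{e'})$ and $\sigma_e$ coincide in $B(v,cr_I)$.
\end{enumerate}
Property (a) follows from compactness, because the germs of $e$ and $\sigma_e$ at $v$ are preserved by one contraction. For $|I|=1$, property (b) holds by finiteness, and (c) holds by Lemma \ref{lem:axes}(iii) and finiteness. In general, (c) follows by induction on $|I|$, with the same $c$. For (b), follow the nested subedges from $e$ down to $S_I(e')$, and apply the case $|I|=1$ at the first step where $v$ is lost.

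Fix $\eps>0$ with $\eps(1+1/c)<c$. By the Schoenflies theorem and polygonal approximation, $L_e$ has a polygonal crosscut $\kappa_e$ with the following properties. It joins two inner points of $\sigma_e$. The domain $\Lambda_e\subset L_e$ between $e$ and $\kappa_e$ lies in the $\eps$-neighbourhood of $e$. The two arcs of $\sigma_e$ on the boundary of $\Lambda_e$ have diameter less than $\eps$. We call $\Lambda_e$ the \emph{lens} of $e$, and these two arcs its \emph{end arcs}. We choose a base point $b_e$ in the interior of $\kappa_e$.

\begin{lemma}\label{lem:lens}
For large $n$, the lens $\Lambda_e$ is the union, with disjoint interiors, of a tame domain $\Omega_e$ and of the sets $S_I(\Lambda_{e'})$, where $S_I(e')$ runs over the subedges of $e$ of generation $n$. The points $b_e$ and $S_I(b_{e'})$ are non-exceptional points of $\partial\Omega_e$.
\end{lemma}

\begin{proof}
Apart from its subedge, each small lens $S_I(\Lambda_{e'})$ lies in the interior of $T_I$. By the choice of the domains $L_e$, two small lenses therefore meet only at common ends of their subedges.

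We determine how a small lens meets $\sigma_e$. Let $p\in S_I(\Lambda_{e'})\cap\sigma_e$, and choose $y\in S_I(e')$ with $|p-y|\le\eps r_I$. By (a), $|y-v|\le\eps r_I/c$ for some $v\in\partial e$. So both $y$ and $p$ lie in $B(v,cr_I)$. By (b), the subedge ends at $v$. By (c), $p$ lies on $S_I(\sigma_{e'})$, and hence on an end arc of the small lens. This is the end arc at $v$, since the other one misses $B(v,cr_I)$. Conversely, by (c), the end arc at $v$ lies on $\sigma_e$. So a small lens misses $\sigma_e$ unless its subedge ends in $\partial e$. In that case it meets $\sigma_e$ exactly in the corresponding end arc.

Take $n$ so large that no subedge contains both ends of $e$ and that all small lenses miss $\kappa_e$. This is possible because $\dist(e,\kappa_e)>0$. The interior of a small lens is then connected, misses $\partial\Lambda_e$, and accumulates at inner points of $e$. So it lies in $\Lambda_e$.

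It follows that the small lenses are cut off from $\Lambda_e$ by crosscuts which are disjoint except for their ends. What remains is a domain $\Omega_e$, whose boundary contains $\kappa_e$ and all the arcs $S_I(\kappa_{e'})$. This boundary is locally polygonal except at ends of $e$ and of its subedges. At such a point, each of the two arcs of $\partial\Omega_e$ is an axis or a segment of $e$. By Lemma \ref{lem:test}, $\Omega_e$ is tame.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:B}.}
By Lemma \ref{lem:test}, the closure of $T\setminus\bigcup_e\Lambda_e$ is also a tame domain. Apply Lemma \ref{lem:tame} to it and to the domains $\Omega_e$. Take the horns so small that they miss the base points of the lenses and of the small lenses.

We obtain a finite family consisting of $T$, the lenses and some horns. Each member $X$ is the union of a polygon $\Pi_X$ and of finitely many similar copies $g(X')$ of members, and
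$$b_X\in\Pi_X,\qquad g(b_{X'})\in\Pi_X .$$
Here $b_X$ denotes the base point of $X$, and $b_T$ is any point of $\Pi_T$. The overlaps have area zero, since they lie in the union of $\Gamma$ and countably many segments.

Triangulate $\Pi_X$ so that $b_X$ and the points $g(b_{X'})$ are vertices. Cut each triangle into six right triangles, by joining its incentre to the vertices and dropping perpendiculars from the incentre to the sides. The hypotenuses are the segments from the incentre to the vertices, and each occurs twice. So the hypotenuses form a connected multigraph in which all degrees are even. Follow an Euler tour of it, starting at $b_X$. At the first visit to $g(b_{X'})$, insert the set $g(X')$, with both of its endpoints at $g(b_{X'})$. This writes $X$ as a chain from $b_X$ to $b_X$, made of right triangles and of copies of members.

For the right triangles we use P\'olya's rule \cite{Pol}. Suppose that the tour crosses the hypotenuse from $a$ to $b$, and that the right angle is at $p$. The altitude from $p$ cuts the triangle into two similar copies of itself. The two similitudes send $(a,b)$ to $(a,p)$ and to $(p,b)$.

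Together with the right triangles, our family thus forms a finite measure-disjoint system with endpoints as in Lemma \ref{lem:RZ}. The only maps which do not contract are identity maps. They always lead from an earlier class to a later one in the list: $T$, lenses, horns, triangles. If we replace the model lenses, horns and triangles by copies enlarged $2$, $4$ and $8$ times respectively, then all maps contract. Lemma \ref{lem:RZ} completes the proof. \hfill$\Box$

\section{\textbf{A reptile without substitution rules}}\label{sec:C}

Inside a tile a curve has a great deal of freedom. To take this freedom away, we build a tile containing segments which no curve can bypass. As in Kenyon's example \cite{Ken1}, one row of digits is given an irrational shift.

\subsection{The tile}
Let $(s_n)_{n\ge1}$ be a sequence of signs $\pm1$ which is not eventually periodic, with $s_1=1$. Put
$$\eta=49\sum_{n\ge1}s_n10^{-n},\qquad C=\{0,1,\dots,9\},\qquad D=\{0,21,22,\dots,28,49\},$$
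and
$$\begin{array}{lllll}
X_0=D,& X_1=C+40,& X_2=21C+40,& X_3=C+220,& X_4=13C+103,\\
X_5=C+98,& X_6=D+10\eta,& X_7=D,& X_8=C,& X_9=D.
\end{array}$$
Let $T$ be the invariant set of the $100$ maps
$$(x,y)\mapsto\Big(\frac{x+p}{10},\frac{y+j}{10}\Big),\qquad 0\le j\le9,\quad p\in X_j.$$
We call the image of $T$ under this map the tile of \emph{row} $j$ at \emph{position} $p$.

The slice of $T$ at height $y\in[0,1]$ is the union, over the one or two decimal expansions $0.j_1j_2\dots$ of $y$, of the sets
$$\Big\{\sum_{n\ge1} p_n10^{-n};\ p_n\in X_{j_n}\Big\}.$$
Each $X_j$ is a translate of a complete residue system modulo $10$. So each slice projects onto $\R/\Z$, and $T$ has area at least $1$. The similarity dimension is $2$. By Schief's theorem \cite{Sch}, positive area then implies the OSC and the existence of interior points. Thus $T$ is a reptile.

The bottom and top slices of $T$ are both equal to
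$$A=\Big\{\sum_{n\ge1}d_n10^{-n};\ d_n\in D\Big\}\subset[0,49/9].$$
Tiles of adjacent rows at positions $p$ and $q$ meet if and only if $p-q\in A-A$. In particular, they are disjoint when $|p-q|\ge6$.

The slice at height $2/9$ is a segment of length $21$. We call it the \emph{wire} of $T$, and we call its ends the \emph{tips}. Every other slice has diameter less than $21$. For heights with one expansion, this holds because $\diam X_j\le189$, with equality only for $j=2$. Next, $\diam(X_j\cup X_{j+1})\le189$ for all $j\le8$. So if the two expansions of a height share exactly their first $n$ digits, the slice has diameter at most
$$21(1-10^{-n})+10^{-n-1}(189+49/9)<21.$$
Consequently, two tiles of the same row meet if and only if $|p-q|\le21$. If $|p-q|=21$, they meet only in a common tip.

Consecutive positions in each row differ by at most $21$. For $j=0,1,2,3,4,7,8$, the rows $j$ and $j+1$ have the common positions $49,40,229,220,103,0,0$ respectively. Row $6$ has the positions $98+\eps$ and $49+\eps$, where $\eps=10\eta-49\in A-A$. So it meets rows $5$ and $7$. By Hata's criterion \cite{Hata}, $T$ is connected.

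\subsection{Cut points}
Let $T^-$ be the union of the rows $0,\dots,6$, and let $T^+$ be the union of the rows $7,8,9$. They meet at height $7/10$, in the set $(A+\eta)\cap A$. Suppose that
$$\sum_{n\ge1}(d_n-d_n')10^{-n}=\eta,\qquad d_n,d_n'\in D.$$
At a first index with $d_n-d_n'\ne49s_n$, these two numbers would differ by at least $21$. The later terms can compensate at most $98/9$. So there is no such index. Hence $d_n=49$ if $s_n=1$, $d_n=0$ if $s_n=-1$, and $d_n'=49-d_n$. Thus $T^-\cap T^+$ is a single point $z$.

Put $\alpha_n=\sum_{k\ge1}d_{n+k}10^{-k}$. Since $(s_n)$ is not eventually periodic, \emph{the numbers $\alpha_n$ are pairwise distinct}. For $n\ge1$, exactly two tiles of level $n$ contain $z$, namely
$$T_n^+=z+10^{-n}\big(T-(\alpha_n,0)\big),\qquad T_n^-=z+10^{-n}\big(T-(49/9-\alpha_n,1)\big).$$
Let $w_n^+$ be the wire of the rightmost tile in row $0$ of $T_n^+$, and let $u_n^+$ be its right tip. Let $w_n^-$ be the wire of the leftmost tile in row $9$ of $T_n^-$, and let $u_n^-$ be its left tip. For certain constants $c_1,c_2$ we have
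\begin{equation}\label{eq:angles}
z-u_n^+=10^{-n}\Big(c_1+\alpha_n,\,-\frac1{45}\Big),\qquad
u_n^--u_n^+=10^{-n}\Big(c_2+2\alpha_n,\,-\frac1{10}\Big).
\end{equation}

A segment $w$ in a continuum $E$ is a \emph{bridge} of $E$ if every subcontinuum of $E$ which contains both ends of $w$ contains $w$. An end of $w$ is \emph{free} if $w$ cannot be prolonged beyond it to a longer segment in $E$.

\begin{lemma}\label{lem:wire}
The segment $w_n^\pm$ is a bridge of $T$ with free end $u_n^\pm$. It is contained in every subcontinuum of $T$ which meets both $T^\mp$ and $T^\pm\setminus T_n^\pm$.
\end{lemma}

\begin{proof}
Call an inner point $p$ of the wire \emph{decimal} if it is one of the points that divide the wire into $10^m$ equal parts, for some $m$. We claim that $T$ is then the union of two compact sets $T_p'$ and $T_p''$ which meet only in $p$. Moreover, $T_p'$ contains the bottom slice and the left tip, and $T_p''$ contains the top slice and the right tip.

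Indeed, the ten tiles of row $2$ form a chain in which consecutive tiles meet only in a tip, and other pairs are disjoint. Rows $0$ and $1$ meet this chain only in the bottom slice of its first tile. Rows $3,\dots,9$ meet it only in the top slice of its last tile. This proves the claim for $m=1$. Any other decimal point lies inside the wire of one tile of the chain, and we split that tile by induction on $m$.

The digits $0$ and $49$ are at distance at least $21$ from all other elements of $D$. So the other tiles of level $n$ in the horizontal strip of $T_n^+$ are translates of it by at least $21\cdot10^{-n}$. Hence $T_n^+$ meets the other tiles of level $n$ only in its tips, in its top slice and in $z$.

Let $R$ be the rightmost tile in row $0$ of $T_n^+$. It meets the other nine tiles of this row only in its left tip. The whole row meets row $1$ only in the top slice of $R$. Let $p$ be a decimal point of $w_n^+$, with the corresponding splitting $R=R_p'\cup R_p''$. Let $Z'$ be the union of $T^-$, of the other nine tiles and of $R_p'$. Let $Z''$ be the union of $R_p''$, of the rows $1,\dots,9$ of $T_n^+$, and of the other tiles of level $n$ in $T^+$. Then $Z'\cup Z''=T$ and $Z'\cap Z''=\{p\}$.

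A continuum in $T$ which contains both ends of $w_n^+$ meets both $Z'$ and $Z''$. So does a continuum which meets $T^-$ and $T^+\setminus T_n^+$. In either case it contains every decimal point of $w_n^+$, and hence all of $w_n^+$.

Finally, consider the slice of $T_n^+$ at the height of $w_n^+$. Its rightmost point is $u_n^+$, and its diameter is less than $21\cdot10^{-n}$. So the slices of the other tiles of the strip stay away from $u_n^+$, and this end is free.

The proof for $w_n^-$ is the same, with top and bottom exchanged and with left and right exchanged. It uses the fact that row $8$ meets only the leftmost tile of row $9$.
\end{proof}

\begin{lemma}\label{lem:bridge}
Let $E$ be a locally connected continuum in the plane, and let $\delta>0$. The bridges of $E$ which have length at least $\delta$ and a free end give only finitely many pairs (free end, direction of the bridge from that end).
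\end{lemma}

\begin{proof}
Suppose that bridges $w_i=[u_i,v_i]$, with $u_i$ free, give distinct pairs. We may assume that $(u_i)$ and $(v_i)$ converge. For large $i\ne j$, local connectedness gives continua in $E$ of diameter less than $\delta/3$ which join $u_i$ to $u_j$ and $v_i$ to $v_j$. Their union with $w_j$ is a continuum containing both ends of $w_i$, so it contains $w_i$. Hence the middle third of $w_i$ lies in $w_j$. The two segments therefore overlap and have the same direction. If $u_i\ne u_j$, one of them would prolong the other beyond its free end. So the two pairs are equal, which is a contradiction.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:C}.}
Suppose that $T=E_1$ for a rule \eqref{eq:rule}. Each $E_k$ is a locally connected continuum. If a piece contains $w_n^\pm$, then this segment is also a bridge of that piece, with free end $u_n^\pm$.

\emph{Case 1: $z$ is an endpoint of a piece.} Then it is an endpoint of arbitrarily small pieces $P$. There is $c>0$ such that each of them contains a point at distance at least $cr_P$ from $z$. Say that this point lies in $T^+$ for a sequence of pieces with $r_P\to0$; the case of $T^-$ is treated in the same way.

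For such a piece, let $n$ be least with $\diam T_n^+<cr_P$. By Lemma \ref{lem:wire}, $P$ contains $w_n^+$, and the length of $w_n^+$ is comparable to $r_P$. By Lemma \ref{lem:bridge}, the point $f_P^{-1}(u_n^+)$ and the direction of $f_P^{-1}(w_n^+)$ take only finitely many values. So does the point $f_P^{-1}(z)$. Hence, along an infinite set of integers $n$, the angle at $u_n^+$ between $w_n^+$ and $[u_n^+,z]$ takes only finitely many values. This contradicts \eqref{eq:angles}, because the $\alpha_n$ are distinct.

\emph{Case 2: $z$ is not an endpoint of any piece.} Endpoints are dense in $T$, so some piece has one endpoint in $T^-$ and the other in $T^+$. Such a piece has a child with the same property. We obtain nested pieces $P_i$ of consecutive generations with this property.

Choose $c>0$ such that, for every piece $P$, distinct endpoints of children of $P$ are more than $2cr_P$ apart. Suppose that for all large $i$ some endpoint $x_i$ of $P_i$ satisfies $|x_i-z|<cr_{P_i}$. Both $x_i$ and $x_{i+1}$ are endpoints of children of $P_i$, so they are equal. Hence $x_i=z$ for large $i$, which is excluded.

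So for infinitely many $i$, both endpoints of $P_i$ are at distance at least $cr_{P_i}$ from $z$. Choose $n$ as in Case 1. By Lemma \ref{lem:wire}, $P_i$ contains both $w_n^+$ and $w_n^-$. By Lemma \ref{lem:bridge}, the angle at $u_n^+$ between $w_n^+$ and $[u_n^+,u_n^-]$ takes only finitely many values along an infinite set of integers $n$. This again contradicts \eqref{eq:angles}. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{AT} V. V. Aseev and A. V. Tetenov, \emph{On the self-similar Jordan arcs admitting structure parametrization}, Sibirsk. Mat. Zh. \textbf{46} (2005), no. 4.

\bibitem{BV} M. Badger and V. Vellis, \emph{H\"older parameterization of iterated function systems and a self-affine phenomenon}, Anal. Geom. Metr. Spaces \textbf{9} (2021), 90--119.

\bibitem{Brown} T. C. Brown, \emph{An interesting combinatorial method in the theory of locally finite semigroups}, Pacific J. Math. \textbf{36} (1971), 285--289.

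\bibitem{DRZ} X.-R. Dai, H. Rao and S.-Q. Zhang, \emph{Space-filling curves of self-similar sets (II): Edge-to-trail substitution rule}, Nonlinearity \textbf{32} (2019); arXiv:1511.05411.

\bibitem{Dek} F. M. Dekking, \emph{Recurrent sets}, Adv. Math. \textbf{44} (1982), 78--104.

\bibitem{EKM} M. Elekes, T. Keleti and A. M\'ath\'e, \emph{Self-similar and self-affine sets: measure of the intersection of two copies}, Ergodic Theory Dynam. Systems \textbf{30} (2010), 399--440.

\bibitem{Hata} M. Hata, \emph{On the structure of self-similar sets}, Japan J. Appl. Math. \textbf{2} (1985), 381--414.

\bibitem{Hut} J. E. Hutchinson, \emph{Fractals and self-similarity}, Indiana Univ. Math. J. \textbf{30} (1981), 713--747.

\bibitem{Ken1} R. Kenyon, \emph{Self-replicating tilings}, Contemp. Math. \textbf{135} (1992), 239--263.

\bibitem{Ken2} R. Kenyon, \emph{Rigidity of planar tilings}, Invent. Math. \textbf{107} (1992), 637--651.

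\bibitem{LRT} J. Luo, H. Rao and B. Tan, \emph{Topological structure of self-similar sets}, Fractals \textbf{10} (2002), 223--227.

\bibitem{Pol} G. P\'olya, \emph{\"Uber eine Peanosche Kurve}, Bull. Acad. Sci. Cracovie, S\'er. A (1913), 305--313.

\bibitem{RZ1} H. Rao and S.-Q. Zhang, \emph{Space-filling curves of self-similar sets (I): Iterated function systems with order structures}, Nonlinearity \textbf{29} (2016); arXiv:1509.06276.

\bibitem{RZ3} H. Rao and S.-Q. Zhang, \emph{Space-filling curves of self-similar sets (III): Skeletons}, Fractals \textbf{28} (2020); arXiv:1804.10480.

\bibitem{Remes} M. Remes, \emph{H\"older parametrizations of self-similar sets}, Ann. Acad. Sci. Fenn. Math. Diss. \textbf{112} (1998).

\bibitem{Sch} A. Schief, \emph{Separation properties for self-similar sets}, Proc. Amer. Math. Soc. \textbf{122} (1994), 111--115.

\bibitem{Tet} A. V. Tetenov, \emph{Self-similar Jordan arcs and the graph directed systems of similarities}, Sibirsk. Mat. Zh. \textbf{47} (2006), 1147--1159.

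\bibitem{TP} A. V. Tetenov and O. Purevdorj, \emph{A self-similar continuum which is not the attractor of any zipper}, Sib. Electron. Math. Rep. \textbf{6} (2009), 510--513.

\end{thebibliography}

\end{document}
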